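\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\OFPT}{\mathcal{O}_{FPT}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{A Short Proof of the Graver Norm Bound\\ for 4-block $n$-fold Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Kouteck\'y, Xu and Shi proved that the Graver elements of a 4-block
$n$-fold matrix have $\ell_\infty$-norm $\OFPT(n^{s_D})$, where $s_D$ is the
number of linking rows and the hidden factor depends only on the small blocks.
The exponent is optimal. Their proof rests on two substantial results: the
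Steinitz lemma and the finiteness theorem for 2-stage stochastic matrices.

We give a proof from first principles, about one page long, whose only tools
are the pigeonhole principle and linear dependence. The idea is to bound
\emph{real} kernel vectors that lie above no nonzero integer kernel vector.
Real vectors can be divided into equal parts, so there is no sequence to
reorder. The resulting pigeonhole lemma is used twice, once for the 2-stage rows
and once for the linking rows. The constant is explicit, and the blocks need not
be identical. We also obtain, in a few lines each, the decomposition theorem of
Chen et al.\ for 3-block matrices and their bound $\OFPT(n^{t_A^2+1})$, the
latter with the exponent lowered to $t_A$.
\end{abstract}

\noindent\textbf{Keywords:} Integer programming; Graver basis; Block structure

\section{Introduction}

An integer program
$\min\{\ve w\cdot\ve x : M\ve x=\ve b,\ \ve l\le\ve x\le\ve u,\ \ve x\in\Z^N\}$
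can be solved by repeatedly improving a feasible point along elements of the
Graver basis $\G(M)$. The cost of searching for such a step is governed by
$g_\infty(M)$, the largest $\ell_\infty$-norm of an element of $\G(M)$. We study
this quantity for the \emph{4-block $n$-fold matrix} $H$ below. Removing its
first block row, the \emph{linking rows}, leaves the \emph{2-stage stochastic
matrix} $F_n$:
\[
H=\begin{pmatrix}
C & D & \cdots & D\\
B & A &        &  \\
\vdots & & \ddots & \\
B &   &        & A
\end{pmatrix},
\qquad\qquad
F_n=\begin{pmatrix}
B & A &        &  \\
\vdots & & \ddots & \\
B &   &        & A
\end{pmatrix}.
\]
There are $n\ge1$ diagonal blocks. The matrices $A,B,C,D$ have sizes
$s_A\times t_A$, $s_A\times t_B$, $s_D\times t_B$ and $s_D\times t_A$, and their
entries are integers of absolute value at most $\Delta$. When $C=0$ we write
$H_0$ and speak of a \emph{3-block $n$-fold matrix}. The notation $\OFPT$
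suppresses a factor that is a computable function of $s_A,s_D,t_A,t_B,\Delta$.

\subsection{Our Contribution}

Our purpose is to give a short and complete proof of the main theorem of Chen,
Kouteck\'y, Xu and Shi~\cite[Theorem~1]{CKXS}. We obtain it in the following
explicit form.

\begin{theorem}\label{thm:main}
Let $\kappa=2^{t_A}\bigl(2\Delta(t_A+t_B)+1\bigr)^{s_A(2^{t_A}+1)}$. Every
4-block $n$-fold matrix $H$ satisfies
\[
g_\infty(H)\le\kappa\bigl(2\kappa\Delta(t_B+nt_A)+1\bigr)^{s_D}=\OFPT(n^{s_D}).
\]
\end{theorem}

The argument in~\cite{CKXS} splits a Graver element of $H$ into Graver elements
of $F_n$, quotes the theorem that these are bounded independently of $n$,
reorders them by the Steinitz lemma~\cite{GS}, and compares partial sums. It is
brief because the two quoted results carry the difficulty. We quote neither. We
prove a stronger statement, about real kernel vectors, and the freedom to scale
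such vectors simplifies both halves of the problem.
\begin{itemize}
\item \emph{Adding rows.} We cut the vector into equal parts and round them one
after another, carrying the remainder forward. The remainders are bounded by
construction, so the Steinitz lemma is not needed (Lemma~\ref{lem:rows}).
\item \emph{Independence of $n$.} Below any kernel vector of $F_n$ lies one of
comparable norm with at most $2^{t_A}+1$ distinct second-stage parts. Deleting
repetitions leaves a matrix with boundedly many rows, which
Lemma~\ref{lem:rows} already handles (Lemma~\ref{lem:twostage}).
\end{itemize}

The two longest proofs in~\cite{CKXS} concern 3-block matrices, and they shorten
as well. The first result is \cite[Theorem~4]{CKXS}, here with an explicit
constant. The order $\sqsubseteq$ and the brick $\ve g^0$ are defined in
Section~\ref{sec:pre}.

\begin{theorem}\label{thm:dec}
Let $L=\bigl(2\Delta(t_A+t_B)+1\bigr)^{s_A+s_D}$. Every $\ve g\in\ker_\Z(H_0)$
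is a sum of vectors $\ve e\in\ker_\Z(H_0)$ with $\|\ve e\|_\infty\le 3L$ and
$\ve e^0\sqsubseteq\ve g^0$.
\end{theorem}

The second sharpens the bound $g_\infty(H_0)\le\OFPT(n^{t_A^2+1})$ of
\cite[Theorem~5]{CKXS}.

\begin{theorem}\label{thm:rank}
We have $g_\infty(H_0)\le\OFPT(n^{\rank D})\le\OFPT(n^{t_A})$. The same bounds
hold for $H$.
\end{theorem}

\subsection{Related Work}

The first bounds on $g_\infty(H)$ are due to Hemmecke, K\"oppe and
Weismantel~\cite{HKW}, whose exponent was exponential in $s_D$. After
\cite{CKXS}, Oertel, Paat and Weismantel~\cite{OPW} obtained the exponent
$\min\{s_D,t_B+2\}$, also for non-identical blocks, by means of a colorful
Steinitz lemma. We do not reprove the alternative exponent $t_B+2$. Very
recently, 4-block integer programming was shown to be fixed-parameter
tractable~\cite{JOW,KLL}, through convexity properties of value
functions~\cite{Lig}.

The boundedness of $g_\infty(F_n)$ was first proved by well-quasi-ordering
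arguments~\cite{HS,AH}. Klein~\cite{Klein} found an explicit bound, which
Cslovjecsek et al.~\cite{CEPVW} improved and extended to proximity. These two
proofs decompose the solution of each block into Graver elements and then find
submultisets with a common sum, using a lemma on intersections of integer cones.
Either of them, followed by the Steinitz lemma and the argument of~\cite{CKXS},
is the simplest earlier route to Theorem~\ref{thm:main} that we know. We keep
one idea of~\cite{Klein,CEPVW}: a fixed fraction of some basic solution lies
below any given solution (Lemma~\ref{lem:basic}). The Graver decompositions, the
multiset lemma and the cone intersections are no longer needed.

Some other ingredients also have precedents. The term \emph{cycle} comes from
the proximity argument of Eisenbrand and Weismantel~\cite{EW}, and the quantity
we call $\rho$ is the one bounded in~\cite{OPW}. Applying the pigeonhole
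principle to the values of the linking rows is the last step of the Steinitz
arguments in~\cite{EHK,CKXS}. Corollary~\ref{cor:few} is a version of Pottier's
bound for minimal solutions of linear Diophantine systems~\cite{Pot}.
Lemma~\ref{lem:rows} can be read as the classical argument for such bounds, a
lattice path following a segment, carried out inside the kernel of another
matrix.

\smallskip
\noindent\textbf{Organization.} Sections~\ref{sec:pre} and~\ref{sec:four} prove
Theorem~\ref{thm:main}. Section~\ref{sec:three} proves Theorems~\ref{thm:dec}
and~\ref{thm:rank}. No proof relies on a cited result.

\section{Preliminaries}\label{sec:pre}

\noindent\textbf{Notation.} All matrices are integral, and $\ker_\R(M)$ and
$\ker_\Z(M)$ denote the real and the integer kernel. A vector
$\ve x\in\R^{t_B+nt_A}$ consists of \emph{bricks} $\ve x^0\in\R^{t_B}$ and
$\ve x^1,\dots,\ve x^n\in\R^{t_A}$. We write $\ve x\sqsubseteq\ve y$, and say
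that $\ve x$ lies \emph{below} $\ve y$, if $x_jy_j\ge0$ and $|x_j|\le|y_j|$ for
all $j$.

\smallskip
\noindent\textbf{Graver basis and cycle-free vectors.} A \emph{cycle} of $M$ is
a nonzero element of $\ker_\Z(M)$. The $\sqsubseteq$-minimal cycles form the
\emph{Graver basis} $\G(M)$~\cite{Graver}. A vector $\ve x\in\ker_\R(M)$ is
\emph{cycle-free for $M$} if no cycle of $M$ lies below it. Put
\[
\rho(M)=\sup\{\|\ve x\|_\infty : \ve x \text{ is cycle-free for } M\}.
\]

\begin{observation}\label{obs}
\textup{(a)} $g_\infty(M)\le\rho(M)$.
\textup{(b)} Every $\ve x\in\ker_\R(M)$ can be written as $\ve z+\ve r$ with
$\ve z,\ve r\sqsubseteq\ve x$, where $\ve z\in\ker_\Z(M)$ and $\ve r$ is
cycle-free for $M$.
\end{observation}

\begin{proof}
(a) If $\ve g\in\G(M)$ and $0<\lambda<1$, then $\lambda\ve g$ is cycle-free.
(b) Starting from $\ve x$, subtract a cycle lying below the current vector for
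as long as one exists. Each step lowers the $\ell_1$-norm by at least~$1$.
\end{proof}

\section{4-block $n$-fold IP}\label{sec:four}

We first determine how $\rho$ grows when rows are added to a matrix, and then
bound $\rho(F_n)$.

\subsection{Adding rows}

\begin{lemma}\label{lem:rows}
Let $M=\binom{T}{S}$, where $\rho(S)\le K$ and $T$ has $s$ rows, each of
$\ell_1$-norm at most $R$, for nonnegative integers $K$ and $R$. Then
$\rho(M)\le K(2KR+1)^s$.
\end{lemma}

\begin{proof}
Let $\ve x$ be cycle-free for $M$, and put $q=(2KR+1)^s$. Negating columns
changes neither $\rho$ nor the row norms, so assume $\ve x\ge\ve 0$. Set
$\ve r_0=\ve 0$. For $k=1,\dots,q$, apply Observation~\ref{obs}(b) to the matrix
$S$ to write
\[
\ve r_{k-1}+\ve x/q=\ve z_k+\ve r_k,
\qquad \ve z_k,\ve r_k\ge\ve 0,\quad \ve z_k\in\ker_\Z(S),\quad
\ve r_k\text{ cycle-free for }S.
\]
Then $\|\ve r_k\|_\infty\le K$ for all $k$, and
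$\ve x=\ve z_1+\dots+\ve z_q+\ve r_q$.

Since $T\ve x=\ve 0$, the vector $T\ve r_k=-T(\ve z_1+\dots+\ve z_k)$ is
integral. It lies in $[-KR,KR]^s$, which contains only $q$ integer points. Hence
$T\ve r_k=T\ve r_\ell$ for some $0\le k<\ell\le q$. The vector
$\ve z_{k+1}+\dots+\ve z_\ell$ then belongs to $\ker_\Z(M)$ and lies below
$\ve x$, so it is zero. Its summands are nonnegative, so $\ve z_\ell=\ve 0$.
Thus $\ve x/q\le\ve r_{\ell-1}+\ve x/q=\ve r_\ell$, and
$\|\ve x\|_\infty\le Kq$.
\end{proof}

If $S$ has no rows, then the unit vectors and their negatives are cycles, so
$\rho(S)\le1$. This gives the following special case.

\begin{corollary}\label{cor:few}
If $T$ has $s$ rows, each of $\ell_1$-norm at most $R\in\Z_{\ge0}$, then
$\rho(T)\le(2R+1)^s$.
\end{corollary}

\subsection{2-stage stochastic matrices}

Call $\ve v\in\R^{t_A}$ \emph{basic} if the columns of $A$ indexed by its
support are linearly independent.

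\begin{lemma}\label{lem:basic}
For every $\ve y\in\R^{t_A}$ there is a basic $\ve v\sqsubseteq2^{t_A}\ve y$
with $A\ve v=A\ve y$.
\end{lemma}

\begin{proof}
If $\ve y$ is not basic, take a nonzero $\ve h\in\ker_\R(A)$ supported within
the support of $\ve y$. Choose $j$ in that support maximizing $|h_j/y_j|$, and
scale $\ve h$ so that $h_j=y_j$. Now $|h_k|\le|y_k|$ for all $k$, so
$\ve y-\ve h\sqsubseteq2\ve y$. The vector $\ve y-\ve h$ has the same image
under $A$ as $\ve y$ and a smaller support. After at most $t_A$ such steps we
reach a basic vector.
\end{proof}

\begin{lemma}\label{lem:twostage}
For every $n$ we have $\rho(F_n)\le\kappa$, with $\kappa$ as in
Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Let $\ve x$ be cycle-free for $F_n$. Renumber the bricks $1,\dots,n$ so that
$\|\ve x\|_\infty$ is attained in $\ve x^0$ or $\ve x^1$. For $i\ge2$, let
$\ve v^i$ be the basic vector that Lemma~\ref{lem:basic} gives for $\ve x^i$,
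and put
\[
\ve y=2^{-t_A}(\ve x^0,\ve x^1,\ve v^2,\dots,\ve v^n).
\]
Then $F_n\ve y=\ve 0$ and $\ve y\sqsubseteq\ve x$, so $\ve y$ is cycle-free.
Moreover $\|\ve x\|_\infty\le2^{t_A}\|\ve y\|_\infty$.

All the $\ve v^i$ solve the same system $A\ve v=-B\ve x^0$, and a basic solution
is determined by its support. So $\ve y^1,\dots,\ve y^n$ take only
$m\le2^{t_A}+1$ distinct values. Keeping $\ve y^0$ and one brick of each value
gives a vector $\ve y'\in\ker_\R(F_m)$ with
$\|\ve y'\|_\infty=\|\ve y\|_\infty$. It is cycle-free for $F_m$, because
repeating the bricks of a cycle below $\ve y'$ would give a cycle of $F_n$ below
$\ve y$. The matrix $F_m$ has $ms_A$ rows, each of $\ell_1$-norm at most
$\Delta(t_A+t_B)$. By Corollary~\ref{cor:few},
\[
\|\ve x\|_\infty\le2^{t_A}\|\ve y'\|_\infty
\le2^{t_A}\bigl(2\Delta(t_A+t_B)+1\bigr)^{ms_A}\le\kappa.\qedhere
\]
\end{proof}

\subsection{The upper bound}

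\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix $H$ consists of $F_n$ and $s_D$ further rows, each of $\ell_1$-norm
at most $\Delta(t_B+nt_A)$. By Observation~\ref{obs}(a) and
Lemmas~\ref{lem:rows} and~\ref{lem:twostage},
\[
g_\infty(H)\le\rho(H)\le\kappa\bigl(2\kappa\Delta(t_B+nt_A)+1\bigr)^{s_D}.
\qedhere
\]
\end{proof}

\noindent\textbf{Remark (non-identical blocks).} Suppose that brick $i$ has its
own blocks $A_i,B_i,D_i$, with the same dimensions and entry bound as before. In
Lemma~\ref{lem:twostage}, take $\ve v^i$ basic for $A_i$ and keep one brick for
each distinct triple $(A_i,B_i,\ve y^i)$. Then
$m\le2^{t_A}(2\Delta+1)^{s_A(t_A+t_B)}+1$, and only the value of $\kappa$
changes.

\smallskip
\noindent\textbf{Remark (tightness).} The following example
from~\cite[Theorem~2]{CKXS} shows that the exponent $s=s_D$ cannot be lowered.
Let $A=-B=I_{s+1}$, and define $C$ and $D$ by $(C\ve y)_j=-y_j$ and
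$(D\ve y)_j=y_j-y_{j+1}$ for $1\le j\le s$. All bricks of a cycle equal one
vector $\ve y\ne\ve 0$, which satisfies $(n-1)y_j=ny_{j+1}$. For $n\ge2$ this
gives $y_1\ne0$ and $(n-1)^sy_1=n^sy_{s+1}$, so $n^s$ divides $y_1$.

\section{3-block $n$-fold IP}\label{sec:three}

\subsection{Decomposition into short lattice elements}

When $C=0$, brick $0$ and the average of the other bricks satisfy a system that
does not depend on $n$. We bring the bricks close to their average and then
shrink the average. The first phase is a standard exchange argument (see, e.g.,
\cite{Lig}). Averaging of bricks also appears in~\cite{CKXS}, in the proof of
their Theorem~5.

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Let $Q=\left(\begin{smallmatrix}0&D\\B&A\end{smallmatrix}\right)$.
Corollary~\ref{cor:few} gives $\rho(A),\rho(Q)\le L$. So for either matrix, a
real kernel vector of $\ell_\infty$-norm greater than $L$ has a cycle below it,
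and hence a Graver element. By Observation~\ref{obs}(a), that element has
$\ell_\infty$-norm at most $L$. Start with $\ve x=\ve g$. We subtract from
$\ve x$ cycles of $H_0$ of $\ell_\infty$-norm at most $L$, in two phases.

\smallskip
\noindent\emph{Phase 1.} While some difference $\ve d=\ve x^i-\ve x^j$ with
$i,j\ge1$ has $\|\ve d\|_\infty>2L$, use $A\ve d=\ve 0$ to choose
$\ve h\in\G(A)$ below $\ve d/2$. Subtract the vector with $\ve h$ in brick $i$,
$-\ve h$ in brick $j$ and zeros elsewhere. The nonnegative integer
$\|\ve x\|_2^2$ drops by $2\,\ve h\cdot(\ve d-\ve h)\ge2\|\ve h\|_2^2>0$, so
this phase ends.

\smallskip
\noindent\emph{Phase 2.} Let $\bar{\ve x}=\frac1n\sum_{i=1}^n\ve x^i$, so that
$(\ve x^0,\bar{\ve x})\in\ker_\R(Q)$. While
$\|(\ve x^0,\bar{\ve x})\|_\infty>L$, choose $(\ve p,\ve h)\in\G(Q)$ below
$(\ve x^0,\bar{\ve x})$ and subtract $(\ve p,\ve h,\dots,\ve h)$. The
differences $\ve x^i-\ve x^j$ do not change, and
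$\|(\ve x^0,\bar{\ve x})\|_1$ drops by at least $1$, so this phase ends too.

\smallskip
Now $\|\ve x^0\|_\infty\le L$, and
$\|\ve x^i\|_\infty\le\|\bar{\ve x}\|_\infty+\max_{j\ge1}\|\ve x^i-\ve x^j\|_\infty\le3L$
for $i\ge1$. Take $\ve x$ as the last summand. Brick $0$ was changed only by
subtracting vectors below its current value, so every summand $\ve e$ has
$\ve e^0\sqsubseteq\ve g^0$.
\end{proof}

\subsection{A Graver bound in terms of $t_A$}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $r=\rank D\le t_A$. For $H_0$, keep $r$ rows of $D$ that span its row space
and delete the others. The kernel is unchanged, and Theorem~\ref{thm:main}
applies with $s_D=r$.

For general $H$, apply Gaussian elimination to the rows of $(C\ D)$ and clear
denominators, so that only $r$ rows have a nonzero $D$-part. The kernel of $H$
is unchanged, and the new entries are $\OFPT(1)$. The other $s_D-r$ linking rows
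now involve only brick $0$, so their $\ell_1$-norms are $\OFPT(1)$. By
Lemmas~\ref{lem:rows} and~\ref{lem:twostage}, adding them to $F_n$ gives a
matrix $S$ with $\rho(S)=\OFPT(1)$. The remaining $r$ rows have $\ell_1$-norm
$\OFPT(n)$, so a second use of Lemma~\ref{lem:rows} gives
$g_\infty(H)\le\rho(H)\le\OFPT(n^r)$.
\end{proof}

\section{Conclusion}

Once Graver elements are replaced by cycle-free real vectors, the bound
$\OFPT(n^{s_D})$ and the 2-stage finiteness theorem beneath it follow from one
pigeonhole lemma and a count of basic solutions. We have not optimized the
constant. For fixed block dimensions it is polynomial in $\Delta$, and it would
be interesting to determine the least possible degree.

\end{document}
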